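\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\cb}{\mathrm{C}_{\mathrm{b}}}
\newcommand{\ch}{\mathrm{C}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Relative bounded cohomology by averaging homotopies]
{Relative bounded cohomology\\ by averaging homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the natural map $\hb^n(X,Y)\to\hb^n(X)$ is an
isometric isomorphism for $n\geq2$ when the path components of $Y$ have amenable
fundamental groups. The inverse is constructed directly on singular cochains, from
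the homotopy extension property and invariant means. The proof applies to all
pairs of topological spaces and assumes no theorem about bounded cohomology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov discovered that the bounded cohomology of a path connected space depends
only on its fundamental group, and vanishes in positive degrees when this group is
amenable \cite{Gromov}. His proof rests on the theory of multicomplexes, of which
Frigerio and Moraschini later gave a full account \cite{FM}. Ivanov found a second
proof, which combines the homological algebra of Banach modules with a tower of
bundles killing the homotopy groups of the universal covering \cite{Ivanov}, and
afterwards a third, based on Postnikov systems of simplicial sets \cite{Ivanov2}.
Throughout this note the coefficients are real.

For a subspace $Y$ of $X$, the inclusion of relative cochains into absolute ones
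induces a map $j^n\colon\hb^n(X,Y)\to\hb^n(X)$. If the path components of $Y$ have
amenable fundamental groups, the vanishing theorem and the exact sequence of the
pair show that $j^n$ is bijective for $n\geq2$. They do not show that it preserves
the seminorm. For countable CW-pairs, this is the main result of Bucher, Burger,
Frigerio, Iozzi, Pagliantini and Pozzetti \cite[Theorem~1]{BBFIPP}, who deduce from
it Gromov's Equivalence Theorem and a bound on the simplicial volume of generalized
Dehn fillings. Kim and Kuessner obtained it independently, and stated it for
arbitrary pairs \cite[Theorem~1.2]{KK}. We prove it in that generality.

\begin{thm}\label{thm:main}
Let $Y$ be a subspace of a topological space $X$, and suppose that $\pi_1(Y,y)$ is
amenable for every $y\in Y$. Then, for all $n\geq2$, the map
\[
j^n\colon\hb^n(X,Y)\longrightarrow\hb^n(X)
\]
is an isometric isomorphism.
\end{thm}

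\subsection*{Earlier proofs}
The argument of \cite{BBFIPP}, for which see also \cite{BBFIPP2} and
\cite[Chapter~5]{Frigerio}, is a short deduction from substantial results. It uses
Ivanov's theorem that the bounded cochains of the universal covering form a strong
resolution by relatively injective modules, the comparison theorem for such
resolutions, a cochain map attached to an amenable $\pi_1(X)$-set, and the
vanishing theorem for $Y$. The argument of \cite{KK} uses minimal and aspherical
multicomplexes and Gromov's relative mapping theorem.

The proof below needs none of these. It consists of one construction,
Proposition~\ref{prop:step}, whose ingredients belong to a first course in
algebraic topology, apart from the fact that abelian groups are amenable. Note that
for $Y=X$ Theorem~\ref{thm:main} is the vanishing theorem in degrees $n\geq2$, so
every proof has to quote that theorem or prove it. Here it is proved along with the
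rest.

\subsection*{Averaging homotopies}
Suppose that the value of a bounded cochain on a singular simplex of $Y$ depends
only on the $k$-skeleton of the simplex. Drag each $(k-1)$-face lying in $Y$ around
a loop, keeping its boundary fixed, and let the rest of the simplex follow. Up to
homotopy, the loops available for one face form a copy of $\pi_k(Y)$. This group is
amenable, so we can average over the loops. The norm does not increase, and on $Y$
the new cochain depends only on the $(k-1)$-skeleton. After finitely many steps the
cochain is constant on each component of $Y$, and alternation turns it into a
relative cochain.

Several of these ideas are borrowed. Averaging over homotopy groups one skeleton at
a time is due to Gromov \cite[Section~3.3]{Gromov}; it is developed in
\cite{FM,Ivanov2} and applied to pairs in \cite{KK}. Invariant means compatible
with face maps appear in \cite{Ivanov}. The preferred simplices and compatible
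homotopies used below are modelled on the construction of minimal complexes by
Eilenberg and Zilber \cite{EZ}, and the final use of alternation is as in
\cite{BBFIPP}. The simplification comes from attaching the loops to the faces of
the \emph{standard} simplex, separately for each singular simplex. No group then
has to act on a complex, and so the singular complex does not have to be replaced
by a multicomplex, a minimal model or a tower of fibrations.

\section{Deformations in bounded cohomology}\label{sec:deformations}

Let $(X,Y)$ be as in Theorem~\ref{thm:main}. We write $\cb^m(X)$ for the space of
bounded real functions on the singular $m$-simplices of $X$, with the supremum
norm, and $\cb^m(X,Y)$ for the subspace of functions that are zero on the simplices
of $Y$. The seminorm of a cohomology class is the infimum of the norms of its
representatives.

Call a linear map $T\colon\cb^\bullet(X)\to\cb^\bullet(X)$ a \emph{deformation} if
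$\|T\|\leq1$ in every degree and
\[
T=\Id+dh+hd
\]
for some linear map $h\colon\cb^\bullet(X)\to\cb^{\bullet-1}(X)$ that sends
relative cochains to relative cochains. A deformation commutes with $d$, preserves
$\cb^\bullet(X,Y)$, and induces the identity on both $\hb^\bullet(X)$ and
$\hb^\bullet(X,Y)$. If $T,T'$ are deformations with homotopies $h,h'$, then $T'T$
is a deformation with homotopy $T'h+h'$.

A familiar example is the alternation
\[
\Alt f(\sigma)=\frac1{(m+1)!}\sum_{s}\sgn(s)\,f(\sigma\circ s),
\qquad f\in\cb^m(X),
\]
where $s$ runs over the affine automorphisms of $\Delta^m$, that is, over the
permutations of its vertices. Indeed, $\Alt$ is dual to a natural chain map that is
the identity in degree zero. By acyclic models, this chain map is homotopic to the
identity through a homotopy of the form $\sigma\mapsto\sigma_*(c_m)$, for fixed
finite chains $c_m\in\ch_{m+1}(\Delta^m)$. The dual of such a homotopy preserves
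boundedness and vanishing on $Y$.

For $k\geq-1$ and singular $m$-simplices $\sigma,\tau$, write $\sigma\sim_k\tau$ if
they lie in the same path component of $Y$ and agree on the $k$-skeleton of
$\Delta^m$. The $(-1)$-skeleton is empty. We say that a cochain $f$ is
\emph{$k$-determined} if $f(\sigma)=f(\tau)$ whenever $\sigma\sim_k\tau$.

\begin{prop}\label{prop:step}
For every $k\geq0$ there is a deformation $T_k$ that sends $k$-determined cochains
to $(k-1)$-determined cochains.
\end{prop}

\begin{proof}
Let $I=[0,1]$. We concatenate paths from left to right, and identify each face of
$\Delta^m$ with a standard simplex by the order of its vertices. By the homotopy
extension property, the restriction map
\begin{equation}\label{eq:fibration}
\Map(\Delta^q,Y)\longrightarrow\Map(\partial\Delta^q,Y)
\end{equation}
between mapping spaces is a fibration for every $q$. Among the $k$-simplices of
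$Y$, choose a \emph{preferred} one in each class for homotopy in $Y$ relative to
the boundary. For $k=0$ this means one point in each path component.

\smallskip
\noindent\emph{Step 1: labels.}
Suppose that $k\geq1$. For a $(k-1)$-simplex $\rho$ of $Y$, let $M_\rho$ be the
space of maps $\Delta^{k-1}\to Y$ that agree with $\rho$ on the boundary, and put
\[
G_\rho=\pi_1(M_\rho,\rho).
\]
This group is amenable. For $k=1$ that is the hypothesis, since $M_\rho=Y$. For
$k\geq2$, the space $M_\rho$ is a fibre of \eqref{eq:fibration} over a
null-homotopic map. It is therefore homotopy equivalent to the fibre over a
constant map \cite[Proposition~4.61]{Hatcher}, which is an iterated loop space
$\Omega^{k-1}(Y,y)$. The path components of a loop space are all homotopy
equivalent, so $G_\rho\cong\pi_k(Y,y)$ is abelian. For a $(k-1)$-simplex $\rho$ of
$X$ not contained in $Y$, put $G_\rho=\{1\}$. Fix a left invariant mean on every
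$G_\rho$, and write it as an integral.

Let $F_1,\dots,F_r$ be the $(k-1)$-faces of $\Delta^m$ in lexicographic order. A
\emph{labelling} of a simplex $\sigma\colon\Delta^m\to X$ is an element
$g=(g_1,\dots,g_r)$ of the group
\[
G(\sigma)=G_{\sigma|F_1}\times\dots\times G_{\sigma|F_r}.
\]
If $k=0$ or $m<k-1$, there are no such faces and $G(\sigma)$ is trivial. Keeping
only the labels that lie on the $i$-th face of $\Delta^m$ gives a labelling
$\partial_ig$ of $\partial_i\sigma$. The iterated mean
\[
\int_{G(\sigma)}\varphi(g)\,dg
=\int\cdots\int\varphi(g_1,\dots,g_r)\,dg_r\cdots dg_1
\]
is left invariant, as one sees one variable at a time. Moreover, every bounded
function $\varphi$ on $G(\partial_i\sigma)$ satisfies
\begin{equation}\label{eq:faces}
\int_{G(\sigma)}\varphi(\partial_ig)\,dg
=\int_{G(\partial_i\sigma)}\varphi(g)\,dg .
\end{equation}
Indeed, a mean in a variable that does not occur has no effect, and the remaining
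means are taken in the same order on both sides, because face inclusions preserve
the lexicographic order.

\smallskip
\noindent\emph{Step 2: homotopies.}
For each $m$-simplex $\sigma$ of $X$ and each $g\in G(\sigma)$ we choose a homotopy
$H(\sigma,g)\colon\Delta^m\times I\to X$ from $\sigma$ to a simplex $\sigma^g$, in
such a way that:
\begin{enumerate}
\item[(a)] its restriction to the $i$-th face is $H(\partial_i\sigma,\partial_ig)$;
\item[(b)] it takes values in $Y$ if $\sigma$ does;
\item[(c)] if $m=k-1$ and $\sigma$ lies in $Y$, it is a loop in $M_\sigma$
representing $g$;
\item[(d)] if $m=k$ and $\sigma$ lies in $Y$, the simplex $\sigma^g$ is preferred.
\end{enumerate}
For $m<k$, take any representative loop in the situation of (c), and the stationary
homotopy otherwise. For $m\geq k$ we use induction on $m$. By (a), the homotopies
already chosen for the faces agree on their intersections. Together with $\sigma$
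they define a map on $(\Delta^m\times\{0\})\cup(\partial\Delta^m\times I)$, which
we compose with a retraction of $\Delta^m\times I$ onto this subspace. This gives
(a) and (b). In the situation of (d), restrict the resulting homotopy to the sphere
$\partial(\Delta^k\times I)$ and replace its top face by the preferred simplex of
the same class. The new map of the sphere is homotopic in $Y$ to the old one, so it
also extends to a map $\Delta^k\times I\to Y$. We take this extension as
$H(\sigma,g)$.

\smallskip
\noindent\emph{Step 3: the deformation.}
Define
\[
T_kf(\sigma)=\int_{G(\sigma)}f(\sigma^g)\,dg .
\]
Clearly $\|T_k\|\leq1$. Let $P(\sigma,g)\in\ch_{m+1}(X)$ be the usual prism chain
of $H(\sigma,g)$, a signed sum of $m+1$ simplices
\cite[proof of Theorem~2.10]{Hatcher}. By (a),
\begin{equation}\label{eq:prism}
\sigma^g-\sigma=\partial P(\sigma,g)+\sum_i(-1)^iP(\partial_i\sigma,\partial_ig).
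\end{equation}
For $u\in\cb^{m+1}(X)$, put $hu(\sigma)=\int_{G(\sigma)}u(P(\sigma,g))\,dg$. The
cochain $hu$ is bounded by $(m+1)\|u\|_\infty$, and by (b) it is relative if $u$
is. Evaluating $f$ on \eqref{eq:prism}, averaging over $g$ and using
\eqref{eq:faces}, we get $T_kf-f=hdf+dhf$. Hence $T_k$ is a deformation.

\smallskip
\noindent\emph{Step 4: comparison of two simplices.}
Let $\sigma\sim_{k-1}\tau$. Then $G(\sigma)$ and $G(\tau)$ are the same group with
the same mean. We claim that there is $a\in G(\sigma)$ such that
\begin{equation}\label{eq:claim}
\sigma^{ag}\sim_k\tau^g\qquad\text{for all }g\in G(\sigma).
\end{equation}
The claim finishes the proof, since for a $k$-determined cochain $f$ left
invariance then gives
\[
T_kf(\sigma)=\int f(\sigma^{ag})\,dg=\int f(\tau^g)\,dg=T_kf(\tau).
\]

If $m<k$, then $\sigma=\tau$ and we take $a=1$. If $k=0$, all vertices of
$\sigma^g$ and $\tau^g$ are the preferred point of one path component, so again
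$a=1$ works. Assume now that $1\leq k\leq m$.

Let $C$ be the union of the $(k-1)$-faces of $\Delta^m$ that contain the first
vertex. This subcomplex contains the $(k-2)$-skeleton. It is a cone, hence
contractible, so there is a retraction $p\colon\Delta^m\to C$, and $p$ is linearly
homotopic to the identity relative to $C$. As $\sigma$ and $\tau$ agree on $C$, we
obtain a homotopy
\[
L\colon\ \sigma\simeq\sigma\circ p=\tau\circ p\simeq\tau
\]
in $Y$ that is stationary on the $(k-2)$-skeleton. Since $\sigma|F_l=\tau|F_l$, the
restriction of $L$ to $F_l$ is a loop in $M_{\sigma|F_l}$. Let $a_l$ be its class,
and put $a=(a_1,\dots,a_r)$.

Given $g$, let $K$ be the reverse of $H(\sigma,ag)$, followed by $L$, followed by
$H(\tau,g)$. This is a homotopy in $Y$ from $\sigma^{ag}$ to $\tau^g$. By (a) and
(c), its restriction to $F_l$ is a loop in $M_{\sigma|F_l}$ of class
\[
(a_lg_l)^{-1}\,a_l\,g_l=1 .
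\]
Choose a null-homotopy of each of these loops. The null-homotopies are stationary
on the boundaries of the $F_l$, so they fit together. Thus, for every $k$-face $E$
of $\Delta^m$, the path $K|E$ in $\Map(E,Y)$ projects to a null-homotopic loop in
$\Map(\partial E,Y)$. Lifting the null-homotopy through the fibration
\eqref{eq:fibration}, we see that the ends of this path can be joined within a
fibre. In other words, $\sigma^{ag}|E$ and $\tau^g|E$ are homotopic in $Y$ relative
to the boundary. Both are preferred by (a) and (d), so they are equal. This proves
\eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $n\geq2$ and consider the deformation
\[
A=\Alt\circ\, T_0\circ T_1\circ\dots\circ T_n .
\]
Let $f\in\cb^m(X)$ with $1\leq m\leq n$. The $n$-skeleton of $\Delta^m$ is all of
$\Delta^m$, so $f$ is $n$-determined. By Proposition~\ref{prop:step}, the cochain
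$T_0\cdots T_nf$ is $(-1)$-determined: it is constant on the $m$-simplices of each
path component of $Y$. Since $m\geq1$, the signs in the definition of $\Alt$ add up
to zero, and $Af$ vanishes on the simplices of $Y$. Therefore
\begin{equation}\label{eq:relative}
A\bigl(\cb^m(X)\bigr)\subseteq\cb^m(X,Y)\qquad\text{for }1\leq m\leq n .
\end{equation}

By the cases $m=n$ and $m=n-1$ of \eqref{eq:relative}, the map $A$ sends bounded
$n$-cocycles to relative cocycles, and coboundaries of bounded $(n-1)$-cochains to
coboundaries of relative ones. It thus induces a map
\[
\psi\colon\hb^n(X)\longrightarrow\hb^n(X,Y).
\]
The compositions $j^n\circ\psi$ and $\psi\circ j^n$ are the maps induced by $A$ on
$\hb^n(X)$ and on $\hb^n(X,Y)$. Both are the identity, because $A$ is a
deformation. Finally, neither $j^n$ nor $\psi$ increases the seminorm, so every
$\alpha\in\hb^n(X,Y)$ satisfies
\[
\|\alpha\|_\infty=\|\psi(j^n\alpha)\|_\infty\leq\|j^n\alpha\|_\infty
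\leq\|\alpha\|_\infty .
\]
Hence $j^n$ is an isometric isomorphism.\qed

\begin{rem}
The connected components of a CW-complex are its path components, so
Theorem~\ref{thm:main} contains \cite[Theorem~1]{BBFIPP}. The assumption $n\geq2$
was used only to apply \eqref{eq:relative} with $m=n-1$. It cannot be dropped,
since $\hb^1(I,\partial I)\cong\mathbb{R}$ while $\hb^1(I)=0$.
\end{rem}

\end{document}
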